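# Szegő's condition is the threshold for uniqueness in recursions driven by Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer proved that a nondegenerate irreducible recursion $x_n=\Phi(x_{n-1},\xi_n)$, driven by a stationary Gaussian sequence with spectral density $f$, has at most one stationary solution if $\int 1/f<\infty$. That condition is optimal for his quasi-Markov method. We replace it by Szegő's condition $\int\log f>-\infty$, under a nonresonance hypothesis which holds automatically when $\int 1/f<\infty$. No regularity of $f$, decay of correlations, contraction or growth condition is needed. For elliptic systems, the only obstruction to uniqueness is a linear unit-root factor cancelled by the noise. For scalar noise, Szegő's condition cannot be weakened.

## 1. Setting and results

Let $\mathsf X$ be a second countable smooth manifold and let $\Phi:\mathsf X\times\mathbb R^d\to\mathsf X$ be Borel. Let $(\xi_n)_{n\in\mathbb Z}$ be a centred stationary Gaussian sequence in $\mathbb R^d$, with $\mathbb E\,\xi_n\xi_0^T=\frac1{2\pi}\int_{-\pi}^\pi e^{in\lambda}\mu(d\lambda)$. Let $f$ be the density of the absolutely continuous part of $\mu$. The singular part is arbitrary.

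A *stationary solution* of
$$x_n=\Phi(x_{n-1},\xi_n)\tag{1}$$
is a stationary process $(x_n,\xi_n)_{n\in\mathbb Z}$ satisfying (1), such that $x_{\le0}$ and $\xi_{>0}$ are conditionally independent given $\xi_{\le0}$. These are the processes generated by the invariant measures of [1]. Uniqueness always refers to the joint law of $(x,\xi)$.

Szegő's condition is
$$\int_{-\pi}^{\pi}\log\det f(\lambda)\,d\lambda>-\infty .\tag{S}$$
By the Szegő–Wiener–Masani formula [14], it is equivalent to invertibility of $\Sigma=\operatorname{Cov}(\xi_1\mid\xi_{\le0})$.

We write $\Phi^L(x,w)$ for the state reached from $x$ with inputs $w\in(\mathbb R^d)^L$. We write $P$ for the Markov kernel of (1) when the inputs are i.i.d. standard Gaussian.

### 1.1 Previous results

Hairer [1], building on [2], considers noise with independent ergodic components. He proves uniqueness when each component satisfies $\int 1/f<\infty$, the system is topologically irreducible, and $\Phi$ is $C^2$ and satisfies a Malliavin-type condition that makes $P$ strong Feller. He also shows that $\int1/f<\infty$ characterises the quasi-Markov property on which his proof rests.

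Later work gives rates of convergence under quantitative hypotheses.

* Varvenne [3] assumes a Lyapunov function, together with polynomial or exponential decay of the moving-average coefficients of the noise and of their inverse filter.
* Rásonyi [4] treats contractive systems. Gerencsér and Rásonyi [5] treat dissipative systems with autoregressive noise.
* Kuksin and Shirikyan [6] and Gao and Kuksin [7] treat bounded noises that forget their past exponentially fast.

To my knowledge, $\int1/f<\infty$ has remained the weakest general spectral condition for uniqueness in non-contractive systems.

### 1.2 The main theorem

A point of $\mathsf X$ is *reachable* if, for each neighbourhood $O$ of it and each $x$, we have $P^n(x,O)>0$ for all large $n$. Under the irreducibility assumption of [1], all points are reachable.

A *loop of length $L$* is a vector in $\ker D_w\Phi^L(x,w)$, where $x$ is in the interior of the set of reachable points, $\Phi^L$ is $C^2$ near $(x,w)$, and $D_w\Phi^L(x,w)$ is onto. Thus a loop is an infinitesimal change of the input that leaves the endpoint fixed.

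Define two subspaces of $(\mathbb R^d)^M$.

* $\mathcal E_M$ is spanned by the loops of length at most $M$, padded with zeros on either side in all possible ways. It depends only on $\Phi$.
* $\mathcal C_M=\{c:\int\hat c^{\,*}f^{-1}\hat c\,d\lambda<\infty\}$, where $\hat c(\lambda)=\sum_kc_ke^{-ik\lambda}$. It depends only on the noise.

Let $\pi_M$ be the orthogonal projection onto $(\mathcal E_M+\mathcal C_M)^\perp$, and put $\Theta^M_x(w)=(\Phi^M(x,w),\pi_Mw)$. Let $\mathcal L_M$ be the set of pairs $(x,y)$ for which the laws of $\Theta^M_x(w)$ and $\Theta^M_y(w)$, with $w$ standard Gaussian, are not mutually singular. We call $(x,y)$ *linked* if it belongs to some $\mathcal L_M$.

The sets $\mathcal L_M$ increase with $M$, because $\Theta_x^{M+1}(w,w_{M+1})$ is a fixed function of $\Theta_x^M(w)$ and $w_{M+1}$.

**Theorem 1.** *Assume (S). Realise two stationary solutions $(x,\xi)$ and $(y,\xi)$ with the same noise, conditionally independently given $\xi$. If $(x_0,y_0)$ is almost surely linked, then the two solutions have the same law.*

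**Corollary 2.** *Assume (S), and:*

**(M)** *for all $x,y$ there is $n$ such that $P^n(x,\cdot)$ and $P^n(y,\cdot)$ are not mutually singular;*

**(N)** *$\mathcal E_L+\mathcal C_L=(\mathbb R^d)^L$ for some $L$.*

*Then there is at most one stationary solution.*

Indeed, (N) gives $\pi_M=0$ for $M\ge L$, and then (M) says that all pairs are linked. Condition (M) is the weak form of Doob's condition studied in [8].

If $\int\operatorname{tr}f^{-1}<\infty$, then $\mathcal C_1=\mathbb R^d$ and (N) is automatic. Hairer's hypotheses imply (M), by the Doob–Khasminskii theorem. So Corollary 2 contains the Gaussian uniqueness theorem of [1], and in that range it needs neither continuity of $\Phi$ nor the strong Feller property.

If instead the loops span $(\mathbb R^d)^L$, then (M) gives uniqueness for *every* noise satisfying (S). For elliptic systems we can identify exactly how uniqueness can fail.

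**Theorem 3.** *Let $\Phi\in C^2(\mathbb R^d\times\mathbb R^d;\mathbb R^d)$, with each $\Phi(x,\cdot)$ a diffeomorphism of $\mathbb R^d$. Assume (S). If there is more than one stationary solution, then there are $H\in C^2(\mathbb R^d;\mathbb C)$, $a\in\mathbb C^d\setminus\{0\}$ and $z\in\mathbb C$ with $|z|=1$ such that*
$$H(\Phi(x,w))=zH(x)+a\cdot w\quad\text{for all }x,w,\qquad \sup_n\mathbb E\Big|\sum_{k=1}^nz^{-k}\,a\cdot\xi_k\Big|^2<\infty.\tag{2}$$
*For $d=1$, there is more than one stationary solution if and only if (2) holds with $H$ real, $a=1$ and $z=\pm1$.*

This covers $\Phi(x,w)=F(x)+\sigma(x)w$ with $C^2$ coefficients and $\sigma$ invertible. For example, $x_n=F(x_{n-1})+\xi_n$ on $\mathbb R$ has at most one stationary solution for every non-affine $F\in C^2$ and every noise satisfying (S). The density may have zeros of infinite order, as $f(\lambda)=e^{-|\lambda|^{-1/2}}$ does, and $1/f$ may fail to be integrable on every interval.

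Condition (N) cannot be dropped from Corollary 2. The system $x_n=x_{n-1}+\xi_n$, with $\xi_n=\zeta_n-\zeta_{n-1}$ and $\zeta$ i.i.d., satisfies (S) and (M) and has the solutions $x_n=\zeta_n+t$. Nor can (S) be weakened.

**Proposition 4.** *The system $x_n=2x_{n-1}+\frac1\pi\arctan\xi_n$ on $\mathbb R/\mathbb Z$ satisfies (M) and has $\mathcal E_2=\mathbb R^2$. For a scalar centred stationary Gaussian noise, it has exactly one stationary solution if and only if (S) holds.*

Our results concern uniqueness for Gaussian noise. They give no convergence rates, and they do not replace the abstract criterion of [1] for other noises.

### 1.3 Method

We change one block of the noise so that the $y$-trajectory jumps onto the $x$-trajectory. When $\int1/f=\infty$, this change can be singular for the law of the noise. We compensate by moving later blocks along loops, which leaves the trajectory unchanged at the ends of the blocks. Condition (S) enters through a determinant estimate, which shows that the compensation has bounded cost, uniformly in the time horizon.

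Comparing ergodic averages after a change of measure is the idea of asymptotic coupling [9]. The feedback in §4 is a form of the Riccati recursion of $H^\infty$ control [10], with step sizes in the spirit of the barrier method [11].

## 2. Preliminaries

Sections 2–6 prove Theorem 1.

### 2.1 Reduction

Let $g(x_0,\xi_1,\dots,\xi_q)\in[0,1]$ be Borel, and Lipschitz in the noise variables uniformly in $x_0$. Expectations of such functions determine the law of a stationary solution.

Fix $M\ge q$ and put
$$D=dM,\quad\Psi=\Phi^M,\quad X_k=x_{kM},\quad Y_k=y_{kM},\quad W_k=(\xi_{(k-1)M+1},\dots,\xi_{kM}).$$
Write $\mathcal E=\mathcal E_M$, $\mathcal C=\mathcal C_M$ and $\mathcal F_k=\sigma(X_l,Y_l,W_l:l\le k)$. All $\sigma$-fields are completed. Let $\bar g_X$ and $\bar g_Y$ be the Birkhoff limits of $g(X_k,W_{k+1})$ and $g(Y_k,W_{k+1})$.

It suffices to prove that
$$\bar g_X=\bar g_Y\quad\text{a.s. on }\{(X_0,Y_0)\in\mathcal L_M\}.\tag{3}$$
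Indeed, the expectations of $g$ under the two solutions then differ by at most $\mathbb P((x_0,y_0)\notin\mathcal L_M)$, which tends to $0$ as $M\to\infty$.

Suppose (3) fails. After replacing $g$ by $1-g$ if necessary, there are $a_-<a_+$ such that
$$\Omega_0=\{\bar g_X<a_-,\ \bar g_Y>a_+\}$$
meets $\{(X_0,Y_0)\in\mathcal L_M\}$ with positive probability. The event $\Omega_0$ is invariant under the block shift. It belongs to every $\mathcal F_k$, since forward and backward Birkhoff limits agree.

From now on $\mathbb P$ is conditioned on $\Omega_0$. The block process remains stationary, and its conditional laws given $\mathcal F_k$ are unchanged.

### 2.2 Gaussian estimates

In the original joining, the law of $(x_{\le0},y_{\le0})$ given $\xi$ depends only on $\xi_{\le0}$. Hence, given $\mathcal F_0$, the vector $W=(W_1,\dots,W_N)$ is Gaussian. Its covariance $Q$ is the deterministic conditional covariance of the Gaussian noise given $\xi_{\le0}$. Successive conditioning gives $\det Q=(\det\Sigma)^{MN}>0$.

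Let $p$ be the conditional density of $W$, and put $\|h\|^2=\langle h,Q^{-1}h\rangle$. Let $\iota_k:\mathbb R^D\to(\mathbb R^D)^N$ be the inclusion of the $k$th block. Constants $C$ are deterministic and never depend on $N$ or on a time index.

**Lemma 5.** *(a) Let $\Delta_N(\kappa)=\log\det(Q+\kappa^{-1}I)-\log\det Q$. Then $\lim_{\kappa\to\infty}\limsup_{N}\Delta_N(\kappa)/N=0$.*

*(b) $\|\iota_jc\|\le C|c|$ for all $c\in\mathcal C$ and $j\le N$.*

*Proof.* (a) Let $\bar Q_n$ be the unconditional covariance of $n$ blocks of the Gaussian noise. Prediction error covariances given a finite past decrease to $\Sigma$, so $n^{-1}\log\det\bar Q_n\to M\log\det\Sigma$. Since $Q\le\bar Q_N$, Fischer's determinant inequality gives, for each $n$,
$$\limsup_N N^{-1}\log\det(Q+\kappa^{-1}I)\le n^{-1}\log\det(\bar Q_n+\kappa^{-1}I).$$
Let $\kappa\to\infty$ and then $n\to\infty$.

(b) Let $u\in(\mathbb R^D)^N$, and let $u'$ be a finitely supported sequence on times $\le0$. Parseval and Cauchy–Schwarz give
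$$\langle u,\iota_jc\rangle^2=\langle u+u',\iota_jc\rangle^2\le C|c|^2\operatorname{Var}\langle u+u',\xi\rangle,$$
where the variance is under the Gaussian law. Its infimum over $u'$ is $\langle u,Qu\rangle$. Take $u=Q^{-1}\iota_jc$. ∎

### 2.3 The jump

**Lemma 6.** *There is a Borel sub-Markov kernel $\Gamma(x,y,w;dw')$ with the following properties.*

1. *It is carried by those $w'$ for which $\Psi(y,w')=\Psi(x,w)$, $w'-w\in\mathcal E+\mathcal C$ and $|w'-w|\le C$.*
2. *$\int\Gamma(x,y,w;\cdot)\,dw\le\mathrm{Leb}$ for all $x,y$.*
3. *$\mathbb E\,\Gamma(X_0,Y_0,W_1;\mathbb R^D)>0$.*

*Proof.* Let $B\subset\mathbb R^D$ be a centred ball and let $\nu_x$ be the image of $\mathrm{Leb}|_B$ under $\Theta_x=\Theta_x^M$. Disintegrate $\mathrm{Leb}|_B=\int m_{x,u}\,\nu_x(du)$ along $\Theta_x$. Set
$$\Gamma(x,y,w;\cdot)=1_B(w)\,\frac{d(\nu_x\wedge\nu_y)}{d\nu_x}(\Theta_xw)\;m_{y,\Theta_xw},$$
restricted to $\{w'\in B:\Theta_yw'=\Theta_xw\}$. The densities and disintegrations can be chosen jointly Borel [12, Ch. 1].

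Properties 1 and 2 follow from the construction. If $(x,y)\in\mathcal L_M$, then $\nu_x\wedge\nu_y\ne0$ for all large $B$. Since $W_1$ has a positive density given $\mathcal F_0$, property 3 holds for $B$ large. ∎

For each $j$, use independent auxiliary randomness to sample $W_j^\dagger$ from $\Gamma(X_{j-1},Y_{j-1},W_j;\cdot)$. Let $S_j$ be the event that the sampling succeeds; the missing mass corresponds to failure. A fixed linear splitting gives, on $S_j$,
$$W_j^\dagger-W_j=v_j+c_j,\qquad v_j\in\mathcal E,\quad c_j\in\mathcal C,\quad|v_j|,|c_j|\le\varrho,\tag{4}$$
with a constant $\varrho\ge1$.

## 3. Moves and labels

Choose a basis $e^1,\dots,e^r$ of $\mathcal E$ consisting of unit padded loops. The case $r=0$ is allowed. Put $e^0=0$. Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and choose $\gamma\in(0,1]$ with $\sum_ie^i(e^i)^T\ge\gamma\Pi$. Set
$$\eta=\frac{\gamma}{8(r+1)},\qquad\delta=\frac{\sqrt\eta}{2}.$$

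**Lemma 7.** *There are $K\ge1$ and, for $0\le i\le r$, Borel maps $\phi^i_t(x,w)\in w+\mathcal E$, $V^i(x,w)\in\mathcal E$ and $\chi^i(x,w)\in[0,1]$ such that the following hold for all $x\in\mathsf X$, $w\in\mathbb R^D$ and $t\in\mathbb R$.*

1. *$|V^i-e^i|\le\delta$, $\ |\phi^i_t-w-te^i|\le\delta|t|$, and $|\phi^i_t-w-tV^i|\le Kt^2$.*
2. *The function $t\mapsto\chi^i(x,\phi^i_t(x,w))$ is $C^2$, with first and second derivatives bounded by $K$.*
3. *On $O=\{w:\chi^i(x,w)>2K|t|\}$ we have $\Psi(x,\phi^i_t(x,w))=\Psi(x,w)$. Also $\int_OF(\phi^i_t(x,w))\,dw\le\int F$ for Borel $F\ge0$.*
4. *$\iint\chi^i(x',w')\,dw'\,P^{nM}(x,dx')>0$ for all large $n$, depending on $x$.*

*Proof.* For $i=0$ take $\phi^0_t=w$, $V^0=0$ and $\chi^0=1$.

Otherwise $e^i=(0,e,0)$, with $s$ zero time steps in front and $e\in\ker D_w\Phi^L(x_*,w_*)$. Put $\ell=dL$. Let $G_1,\dots,G_m$ be the components of $\Phi^L$ in a chart. Add linear forms $G_{m+1},\dots,G_{\ell-1}$ in $w$, vanishing on $e$, so that the $\ell-1$ gradients $\nabla_wG_n$ are independent at $(x_*,w_*)$. Near this point define $V_*$ by
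$$\langle V_*,u\rangle=\text{const}\cdot\det(\nabla_wG_1,\dots,\nabla_wG_{\ell-1},u),\qquad V_*(x_*,w_*)=e .$$
This field is $C^1$ and tangent to the fibres of $\Phi^L(x,\cdot)$, so its values near $(x_*,w_*)$ are loops. It is divergence-free in $w$, by Piola's identity for cofactors.

Choose smooth $[0,1]$-valued bump functions $\chi,\tilde\chi$ with small compact supports, such that $\chi(x_*,w_*)=1$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Then $V=e+\tilde\chi(V_*-e)$ is globally defined, has bounded $w$-derivative, and satisfies $|V-e|\le\delta$.

Split $w=(w^-,w^\circ,w^+)$ according to the padding, and put $x'=\Phi^s(x,w^-)$. Let $\phi^i_t$ move $w^\circ$ by the flow of $V(x',\cdot)$ and leave $w^\pm$ fixed. Put $V^i=(0,V(x',w^\circ),0)$ and $\chi^i=\chi(x',w^\circ)$.

Properties 1 and 2 hold for $K$ large. If $w\in O$, property 2 shows that the flow stays in $\{\chi>0\}$ up to time $t$, and there $V=V_*$. Tangency, Liouville's theorem and Fubini give property 3. Property 4 holds because $x_*$ is reachable. ∎

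We now mark a sparse random set of blocks in which moves may be made.

Using i.i.d. auxiliary variables, draw $\tilde\alpha_k\in\{0,\dots,r,\partial\}$ so that, given the process, $\tilde\alpha_k=i$ with probability $\chi^i(X_{k-1},W_k)^2/(r+1)$. The symbol $\partial$ means "no label". Let $U_k$ be further independent uniform variables on $[0,1]$. Enlarge $\mathcal F_k$ by $\tilde\alpha_{\le k}$ and $U_{\le k}$. This does not change the conditional law of the future noise.

We use the Pinsker–Rokhlin–Sinai theorem [13]: *the past and future tail $\sigma$-fields of a finite-valued stationary process coincide modulo null sets.* Let $\mathcal T$ be this common tail for $\tilde\alpha$. Then $\mathcal T\subset\mathcal F_k\cap\sigma(\tilde\alpha_{>k})$ for every $k$. Put $q_{k,i}=\mathbb P(\tilde\alpha_k=i\mid\mathcal T)$.

We claim that $q_{k,i}>0$ a.s. The event $\{q_{1,i}=0\}$ belongs to $\mathcal F_{-n}$, and $\chi^i(X_0,W_1)=0$ a.s. on it. Given $\mathcal F_{-n}$, the next $n+1$ blocks have a positive density. So on this event the integral in Lemma 7(4) vanishes at $x=X_{-n}$. By stationarity and Lemma 7(4), the probability of this tends to $0$ as $n\to\infty$. This proves the claim.

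We can therefore fix $q_*>0$ so small that the events $G_k=\{\min_iq_{k,i}\ge q_*\}$ satisfy
$$p_*:=\mathbb P(S_1\cap G_1)>0.$$
For a parameter $\theta\in(0,q_*)$, set $\alpha_k=i$ if $\tilde\alpha_k=i$, $G_k$ holds and $U_k\le\theta/q_{k,i}$. Otherwise set $\alpha_k=\partial$.

Given $\mathcal F_0$ and $W$, the labels $\alpha_1,\dots,\alpha_N$ are independent. They have probabilities $\psi_{k,i}(X_{k-1},W_k)$, where
$$\psi_{k,i}=1_{G_k}\frac{\theta\,(\chi^i)^2}{(r+1)q_{k,i}},\qquad\psi_{k,\partial}=1-\sum_i\psi_{k,i}.\tag{5}$$
Here $G_k$ and $q_{k,i}$ are $\mathcal F_0$-measurable. Since $\chi^0=1$ and $q_{k,0}=1/(r+1)$,
$$\mathbb P(S_j\cap\{\alpha_j=0\})=\theta p_*.\tag{6}$$

Put $R_k=\chi^{\alpha_k}(X_{k-1},W_k)^{-2}$ if $\alpha_k\neq\partial$, and $R_k=0$ otherwise. By (5), $\mathbb ER_k\le1$, and
$$\theta^{-1}\mathbb E[R_k1_{R_k>R}]\le q_*^{-1}\max_i\mathbb P\big(0<\chi^i(X_0,W_1)^2<1/R\big).\tag{7}$$
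The right side does not depend on $\theta$ and tends to $0$ as $R\to\infty$.

The next lemma says that, given the future labels, all present labels are almost equally likely.

**Lemma 8.** *As $\theta\to0$, uniformly over $k$, $i$ and functions $Z$ of $\alpha_{>k}$ with $|Z|\le1$,*
$$\mathbb E[Z1_{\alpha_k=i}]=\theta\,\mathbb E[Z1_{G_k}]+o(\theta).$$

*Proof.* Obtain $Z'$ from $Z$ by replacing $\alpha_{k+1},\dots,\alpha_{k+n}$ with $\partial$. Then $Z=Z'$ unless one of $U_{k+1},\dots,U_{k+n}$ is at most $\theta/q_*$. That event is independent of $\alpha_k$, and $\mathbb P(\alpha_k=i)\le\theta$. So replacing $Z$ by $Z'$ changes each side by at most $2n\theta^2/q_*$.

The variables $Z'$, $1_{G_k}$ and $q_{k,i}$ are measurable with respect to $\sigma(\tilde\alpha_{>k+n},U_{>k+n})$. Hence
$$\mathbb E[Z'1_{\alpha_k=i}]=\mathbb E\Big[Z'1_{G_k}\frac{\theta}{q_{k,i}}\,\mathbb P(\tilde\alpha_k=i\mid\tilde\alpha_{>k+n})\Big].$$
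This differs from $\theta\,\mathbb E[Z'1_{G_k}]$ by at most $(\theta/q_*)\,\mathbb E|\mathbb P(\tilde\alpha_0=i\mid\tilde\alpha_{>n})-q_{0,i}|$. The last expectation tends to $0$ by reverse martingale convergence. Choose $n$ large and then $\theta$ small. ∎

## 4. A feedback law

Fix $N$ and $\kappa\ge1$, and let $J=\{1\le k\le N:\alpha_k\ne\partial\}$. Put $\Pi_k=\iota_k\Pi\iota_k^T$. For $k\in J$, put $e_k=e^{\alpha_k}$ and $\bar e_k=\iota_ke_k$.

Define backwards, starting from $Q_N=Q$,
$$\beta_k=\operatorname{tr}(\Pi_kQ_k^{-1}),\qquad\kappa_k=\kappa+\beta_k,\qquad Q_{k-1}=Q_k+1_{k\in J}\,\kappa_k^{-1}(\bar e_k\bar e_k^T-\eta\Pi_k).$$
Since $\Pi_k\le\beta_kQ_k$ and $\eta<1$, every $Q_k$ is positive definite. The quantities $Q_k,\beta_k,\kappa_k$ depend only on $\alpha_{k+1},\dots,\alpha_N$. Write $\|h\|_k^2=\langle h,Q_k^{-1}h\rangle$. Then $\|\iota_kv\|_k^2\le\beta_k|v|^2$ for $v\in\mathcal E$.

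**Lemma 9.** *For every $\varepsilon,\varepsilon'>0$ there are $\theta$ and $\kappa$ such that, for all large $N$,*
$$\sum_{k\le N}\mathbb P(\alpha_k=0,\ \beta_k>\varepsilon\kappa)\le\varepsilon'\theta N.$$

*Proof.* For $k\in J$, let $u=\kappa_k^{-1/2}Q_k^{-1/2}\bar e_k$ and $B=\eta\kappa_k^{-1}Q_k^{-1/2}\Pi_kQ_k^{-1/2}$. Then $|u|\le1$, $B\ge0$ and $\operatorname{tr}B\le\eta$. Therefore
$$\log\frac{\det Q_{k-1}}{\det Q_k}=\log\det(I-B)+\log\big(1+\langle u,(I-B)^{-1}u\rangle\big)\ge\tfrac12|u|^2-2\operatorname{tr}B.$$
The right side equals $Z_{k,\alpha_k}$, where
$$Z_{k,i}=\kappa_k^{-1}\big(\tfrac12\|\iota_ke^i\|_k^2-2\eta\beta_k\big)\in[-1,1]$$
is a function of $\alpha_{>k}$. Since $Q_0\le Q+\kappa^{-1}I$, summing over $k$ gives
$$\sum_{k,i}1_{\alpha_k=i}Z_{k,i}\le\Delta_N(\kappa).$$

The choice of $\eta$ gives $\sum_iZ_{k,i}\ge\frac\gamma4\beta_k/\kappa_k$. Apply Lemma 8 to each $Z_{k,i}$, and then to $\beta_k/\kappa_k$. This yields
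$$\frac1{\theta N}\sum_k\mathbb E\Big[1_{\alpha_k=0}\frac{\beta_k}{\kappa_k}\Big]\le\frac{4\Delta_N(\kappa)}{\gamma\theta N}+o(1),$$
where $o(1)\to0$ as $\theta\to0$, uniformly in $\kappa$ and $N$. On $\{\beta_k>\varepsilon\kappa\}$ we have $\beta_k/\kappa_k>\varepsilon/(1+\varepsilon)$. Choose $\theta$ small, and then $\kappa$ large using Lemma 5(a). ∎

Given $h_1,\dots,h_{k-1}\in\mathcal E$, write $h_{<k}=\sum_{l<k}\iota_lh_l$. For $k\in J$ define the feedback
$$t_k=-\kappa_k^{-1}\langle\bar e_k,Q_{k-1}^{-1}h_{<k}\rangle.\tag{8}$$

**Lemma 10.** *For $k\in J$ and any $h_k\in\mathcal E$,*
$$\|h_{\le k}\|_k^2+\kappa_kt_k^2\le\|h_{<k}\|_{k-1}^2+\frac{\kappa_k}\eta|h_k-t_ke_k|^2 .$$

*Proof.* Put $\lambda=Q_{k-1}^{-1}h_{<k}$, $u=\iota_k(h_k-t_ke_k)$ and $u_*=\eta\kappa_k^{-1}\Pi_k\lambda$. The recursion for $Q_{k-1}$ gives
$$h_{\le k}=Q_k\lambda+u-u_*,\qquad\langle\lambda,Q_k\lambda\rangle=\|h_{<k}\|_{k-1}^2-\kappa_kt_k^2+\frac{\kappa_k}\eta|u_*|^2 .$$
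Since $u-u_*\in\iota_k\mathcal E$,
$$\langle\lambda,u-u_*\rangle=\frac{\kappa_k}\eta\langle u_*,u-u_*\rangle,\qquad\|u-u_*\|_k^2\le\frac{\kappa_k}\eta|u-u_*|^2 .$$
Expand $\|h_{\le k}\|_k^2$. The terms with coefficient $\kappa_k/\eta$ add up to $(\kappa_k/\eta)|u|^2$. ∎

For $k\in J$ write
$$\phi_k(t)=\phi^{\alpha_k}_t(X_{k-1},W_k),\quad V_k=V^{\alpha_k}(X_{k-1},W_k),\quad\chi_k(t)=\chi^{\alpha_k}(X_{k-1},\phi_k(t)).$$
We use the feedback (8) in two recursions. Sums involving $t_k$ or $\rho_k$ run over $J$.

**The response to $v\in\mathcal E$ at time $j\le N$.** Set $h_j=v$. For $k\in J$ with $k>j$, set $h_k=\phi_k(t_k)-W_k$. Set all other $h_k$ to zero. Summing Lemma 10 over $k>j$, and using Lemma 7(1) and $\delta^2=\eta/4$, gives
$$\|h\|^2+\tfrac12\sum_k\kappa_kt_k^2\le\beta_j|v|^2.\tag{9}$$

**The linear system with input $\rho\in\mathcal E^J$.** Set $h_k=t_kV_k+\rho_k$ for $k\in J$, and $h_k=0$ otherwise. Then $(h,t)$ is linear in $\rho$. Since $|h_k-t_ke_k|^2\le2\delta^2t_k^2+2|\rho_k|^2$, Lemma 10 gives
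$$\sum_k\kappa_kt_k^2\le b\sum_k\kappa_k|\rho_k|^2,\qquad b=4/\eta.\tag{10}$$

If $j\in J$, the response to $v$ at time $j$ solves the linear system with an input satisfying
$$\rho_k=0\ \ (k<j),\qquad\rho_j=v,\qquad|\rho_k|\le Kt_k^2\ \ (k>j).\tag{11}$$

Put $c_0=1/(8K^2b)$.

**Lemma 11.** *There is a nonnegative random matrix $(A_{kj})_{k,j\in J}$, with $\sum_jA_{kj}\le4b$ for all $k$, which has the following property. If $j\in J$ and $\beta_j|v|^2\le c_0\kappa$, then the response to $v$ at time $j$ satisfies*
$$\kappa_kt_k^2\le\kappa_j|v|^2A_{kj}\qquad(k\in J).$$

*Proof.* In the linear system write $\sqrt{\kappa_k}\,t_k=\sum_l\langle B_{kl},\sqrt{\kappa_l}\,\rho_l\rangle$ with $B_{kl}\in\mathcal E$. Put $T_{kl}=|B_{kl}|^2$. By (10), $\sum_lT_{kl}\le b$.

For the response, put $\tau_k=\kappa_kt_k^2$. By (11) and Cauchy–Schwarz,
$$\tau_k\le2\kappa_j|v|^2T_{kj}+2K^2\Big(\sum_lt_l^2\Big)\sum_lT_{kl}\tau_l .$$
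By (9), $2K^2\sum_lt_l^2\le4K^2c_0=1/(2b)$. Iterating the inequality proves the lemma with $A=2\sum_{n\ge0}(2b)^{-n}T^{n+1}$. ∎

## 5. The likelihood of the response

Call a response *admissible* if $2K|t_k|<\chi_k(0)$ for every $k\in J$. A sufficient condition is
$$\sum_kR_kt_k^2\le\frac1{8K^2}.\tag{12}$$
By Lemma 7(3), an admissible response satisfies
$$\Psi(X_{k-1},W_k+h_k)=X_k\qquad(j<k\le N).\tag{13}$$

Put $\mathcal D_j(v)=\prod_{k\in J}\chi_k(t_k)^2/\chi_k(0)^2$ if the response is admissible, and $\mathcal D_j(v)=0$ otherwise. Define
$$\Lambda_j(v)=\log\Big(\mathcal D_j(v)\,\frac{p(W+h)}{p(W)}\Big).$$

**Lemma 12.** *(a) For deterministic $j$ and $v$, $\mathbb E\,e^{\Lambda_j(v)}\le1$.*

*(b) On $S_j$, let $h$ be the response to $v_j$ at time $j$, and put $W'=W+h+\iota_jc_j$. For Borel $F\ge0$,*
$$\mathbb E\Big[1_{S_j}\mathcal D_j(v_j)\frac{p(W')}{p(W)}F(Y_0,W')\Big]\le\mathbb EF(Y_0,W).$$

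*Proof.* Condition on $\mathcal F_0$. Fix $w_{\le j}$, $v$ and the labels $\alpha_{>j}$. Put $w'_k=w_k+h_k$ for $k>j$.

Both $t_k$ and the state $X_{k-1}$ are functions of $w_{<k}$. We may therefore apply Lemma 7(3) successively to the integrals in $w_N,w_{N-1},\dots,w_{j+1}$. For Borel $G\ge0$ this gives
$$\int1_{\rm admissible}\,G(w'_{>j})\,dw_{>j}\le\int G.\tag{14}$$

Let $\psi_\alpha(w_{>j})=\prod_{k>j}\psi_{k,\alpha_k}(X_{k-1},w_k)$, where the states are generated from $X_j$ by $w_{>j}$. By (5) and (13), $\mathcal D_j(v)\psi_\alpha(w_{>j})=\psi_\alpha(w'_{>j})$ on the admissible set. Apply (14) to $G\psi_\alpha$ and sum over the labels. Since $\sum_\alpha\psi_\alpha=1$,
$$\sum_{\alpha_{>j}}\int\mathcal D_j(v)\,G(w'_{>j})\,\psi_\alpha(w_{>j})\,dw_{>j}\le\int G.\tag{15}$$

For (a), take $G=p(w_{<j},w_j+v,\cdot)$ and integrate over $w_{\le j}$.

For (b), fix also the sampled value $w_j^\dagger$. It determines $v_j$, and $W_j'=w_j^\dagger$. Take
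$$G=F(Y_0,w_{<j},w_j^\dagger,\cdot)\,p(w_{<j},w_j^\dagger,\cdot).$$
Integrate (15) against $\Gamma(X_{j-1},Y_{j-1},w_j;dw_j^\dagger)\,dw_j\,dw_{<j}$ and use Lemma 6(2). ∎

We need a lower bound on $\Lambda_j$. The feedback depends on future labels, so the usual martingale estimate is unavailable. We derive the lower bound from the upper bound in Lemma 12(a).

In the linear system, the expression
$$\langle\nabla\log p(W),h\rangle+2\sum_kt_k(\log\chi_k)'(0)$$
is a linear function of $\rho$. Write it as $\sum_{k\in J}\langle s_k,\rho_k\rangle$ with $s_k\in\mathcal E$. For $j\in J$ put
$$\Xi_j=1+\sum_{k\in J}A_{kj}\frac{|s_k|+R_k}{\kappa_k}.$$

For an admissible response, $\chi_k\ge\chi_k(0)/2$ between $0$ and $t_k$, so $|(\log\chi_k)''|\le6K^2R_k$ there. Also
$$\log p(W+h)-\log p(W)=\langle\nabla\log p(W),h\rangle-\tfrac12\|h\|^2.$$
Taylor's formula, (9), (11) and Lemma 11 now give
$$|\Lambda_j(v)-\langle s_j,v\rangle|\le\tfrac12\|h\|^2+C\sum_k(|s_k|+R_k)t_k^2\le C\kappa_j|v|^2\,\Xi_j.\tag{16}$$
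This holds whenever $j\in J$, $\beta_j|v|^2\le c_0\kappa$ and the response is admissible.

**Lemma 13.** *There are random variables $\Upsilon_j\ge1$ with $\mathbb E\Upsilon_j^3\le C$ such that*
$$|s_j|\le C\,\Upsilon_j(\kappa_j\Xi_j)^{2/3}\quad(j\in J),\qquad\mathbb E\sum_{j\in J}\Xi_j\le CN .$$

*Proof.* Let $\mathcal B$ consist of a fixed orthonormal basis of $\mathcal E$ and its negatives. Put
$$\Upsilon_j=1+\log\Big(1+\sum_{n\ge1}\sum_{u\in\mathcal B}2^{-n}e^{\Lambda_j(2^{-n}u)}\Big).$$
Lemma 12(a) gives $\mathbb Ee^{\Upsilon_j}\le C$. By definition, $\Lambda_j(\sigma u)\le\Upsilon_j+\log(1/\sigma)$ simultaneously for all $u\in\mathcal B$ and all $\sigma=2^{-n}$ with $n\ge1$.

Let $j\in J$ with $s_j\ne0$. Choose such a $\sigma$ with $c_0/4<\sigma^2\kappa_j\Xi_j\le c_0$, and choose $u\in\mathcal B$ with $\langle s_j,u\rangle\ge|s_j|/\sqrt r$. Lemma 11 applies to $v=\sigma u$ and gives
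$$\sum_kR_kt_k^2\le\sigma^2\kappa_j\Xi_j\le c_0.$$
So the response is admissible, by (12). Then (16) yields
$$\sigma|s_j|/\sqrt r\le\Upsilon_j+\log(1/\sigma)+C.$$
Since $1/\sigma\le C(\kappa_j\Xi_j)^{1/2}$, the first assertion follows.

In particular $|s_k|/\kappa_k\le C\Upsilon_k\Xi_k^{2/3}$. Sum the definition of $\Xi_j$ over $j$, and use $\sum_jA_{kj}\le4b$ and Young's inequality:
$$\sum_{j\in J}\Xi_j\le N+C\sum_{k\in J}\big(\Upsilon_k\Xi_k^{2/3}+R_k\big)\le N+\tfrac12\sum_{k\in J}\Xi_k+C\sum_{k\le N}(\Upsilon_k^3+R_k).$$
All terms are finite. Absorb the middle term into the left side and take expectations. ∎

## 6. Proof of Theorem 1

Take $N$ even, and put
$$Z_j=\sup\{|\langle\nabla\log p(W),\iota_jc\rangle|:c\in\mathcal C,\ |c|\le1\}.$$
Each variable $\langle\nabla\log p(W),\iota_jc\rangle$ is centred Gaussian with variance $\|\iota_jc\|^2$. Since $\mathcal C$ is finite-dimensional, Lemma 5(b) gives $\mathbb EZ_j\le C$.

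Call $j\le N/2$ a *candidate* if $S_j$ holds and $\alpha_j=0$. By (6), the expected number of candidates is $p_*\theta N/2$. Call a candidate *good* if

1. $\sum_kA_{kj}R_k1_{R_k>R_*}\le1/(32K^2\varrho^2)$;
2. $\beta_j\le\varepsilon\kappa$, where $\varepsilon=c_0/(R_*\varrho^2)$;
3. $\Xi_j+\Upsilon_j+Z_j\le B_*$.

We choose the parameters so that, for each condition, the expected number of candidates violating it is at most $p_*\theta N/12$ for large $N$.

First choose $R_*\ge1$. By Markov's inequality and $\sum_jA_{kj}\le4b$, the expected number violating condition 1 is at most
$$128K^2\varrho^2bN\,\mathbb E[R_11_{R_1>R_*}].$$
By (7), one value of $R_*$ works for all $\theta$ and $\kappa$. Next choose $\theta$ and $\kappa$ by Lemma 9, to handle condition 2. Finally choose $B_*$ by Lemma 13 and Markov's inequality, to handle condition 3.

The expected number of good candidates is then at least $p_*\theta N/4$. So for each large even $N$ there is a deterministic $j\le N/2$ such that the event $E_N=\{j\text{ is a good candidate}\}$ satisfies
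$$\mathbb P(E_N)\ge p_*\theta/2.\tag{17}$$

On $E_N$, let $h$ and $W'$ be as in Lemma 12(b). We have $\kappa_j\le2\kappa$ and $\beta_j|v_j|^2\le c_0\kappa/R_*$. Use (9) for the terms with $R_k\le R_*$, and Lemma 11 for the others:
$$\sum_kR_kt_k^2\le2c_0+2\varrho^2\sum_kA_{kj}R_k1_{R_k>R_*}\le\frac1{8K^2}.$$
Thus the response is admissible. By (16), Lemma 13 and condition 3, $\Lambda_j(v_j)\ge-C$. By (4), (9), Lemma 5(b) and condition 3,
$$\log\frac{p(W')}{p(W+h)}=\langle\nabla\log p(W),\iota_jc_j\rangle-\langle h,Q^{-1}\iota_jc_j\rangle-\tfrac12\|\iota_jc_j\|^2\ge-C.$$
Lemma 12(b) therefore gives, for all Borel $F\ge0$,
$$\mathbb E[1_{E_N}F(Y_0,W')]\le C\,\mathbb EF(Y_0,W),\tag{18}$$
with $C$ independent of $N$.

For an initial state $z_0$ and inputs $w$, let $z_k=\Psi(z_{k-1},w_k)$ and
$$\operatorname{av}(z_0,w)=\frac2N\sum_{k=N/2}^{N-1}g(z_k,w_{k+1}).$$
Let $F$ be the indicator of $\{\operatorname{av}\le(a_-+a_+)/2\}$. Since $\bar g_Y>a_+$ a.s., the right side of (18) tends to $0$.

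On $E_N$, the trajectory from $Y_0$ driven by $W'$ is at $X_j$ at time $j$, by Lemma 6(1). By (13) it is at $X_k$ for all $j\le k\le N$. Moreover, (9) gives $\sum_{k>j}|h_k|^2\le4\sum_kt_k^2\le C$. Since $g$ is Lipschitz in the noise,
$$|\operatorname{av}(Y_0,W')-\operatorname{av}(X_0,W)|\le CN^{-1/2}\quad\text{on }E_N.$$
As $\bar g_X<a_-$ a.s., the left side of (18) equals $\mathbb P(E_N)-o(1)$. This contradicts (17). Hence (3) holds, and Theorem 1 is proved. ∎

## 7. Proofs of Theorem 3 and Proposition 4

### Proof of Theorem 3

Each $P(x,\cdot)$ is equivalent to Lebesgue measure, so all points are reachable. Define the $C^2$ map $\omega$ by $\Phi(x,\omega(x,y))=y$. The map
$$x'\mapsto(\omega(x,x'),\omega(x',x''))$$
takes values in a fibre of $\Phi^2(x,\cdot)$. Its directional derivatives are therefore loops.

For $a,a'\in\mathbb R^d$, write $a'=\mathsf Aa$ if
$$a'\cdot\omega(x,x')+a\cdot\omega(x',x'')\quad\text{does not depend on }x',\text{ for all }x,x''.$$
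Since $\omega(x,\cdot)$ is onto, $a'$ is unique when it exists. So $\mathsf A$ is a linear map defined on a subspace of $\mathbb R^d$. The domains of $\mathsf A^n$ decrease. Fix $n\ge1$ beyond which they all equal one subspace $\mathcal A$. Then $\mathsf A\mathcal A\subset\mathcal A$.

If $(\lambda_1,\dots,\lambda_{n+1})\perp\mathcal E_{n+1}$, the loops above give $\lambda_k=\mathsf A\lambda_{k+1}$ for $k\le n$. Thus $\lambda_{n+1}\in\mathcal A$, and hence $\lambda_1\in\mathcal A$. It follows that
$$(v,0,\dots,0)\in\mathcal E_{n+1}\qquad\text{for all }v\perp\mathcal A.\tag{19}$$

Put $H_0(y)=\omega(0,y)$. In the definition of $\mathsf A$, take the first point to be $0$, and compare an arbitrary middle point with the middle point $0$. This gives
$$a\cdot H_0(\Phi(x,w))=\mathsf Aa\cdot(H_0(x)-H_0(0))+a\cdot w\qquad(a\in\mathcal A).\tag{20}$$

Suppose that $\mathsf A|_{\mathcal A}$ has no eigenvalue of modulus one. Join two stationary solutions as in Theorem 1. The linear forms $\ell_k(a)=a\cdot(H_0(x_k)-H_0(y_k))$ on $\mathcal A$ form a stationary sequence. By (20), $\ell_k=\ell_{k-1}\circ\mathsf A$. Every orbit of this recursion tends to zero or to infinity, so Poincaré recurrence forces $\ell_0=0$ a.s.

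The map $w_1\mapsto w_1'=\omega(y_0,\Phi(x_0,w_1))$ is a diffeomorphism, and $\Phi(y_0,w_1')=\Phi(x_0,w_1)$. By (20) and $\ell_0=0$, we have $w_1'-w_1\perp\mathcal A$. By (19), the laws of $\Theta^{n+1}_{x_0}$ and $\Theta^{n+1}_{y_0}$ are therefore equivalent. So $(x_0,y_0)$ is a.s. linked, and Theorem 1 gives uniqueness.

Non-uniqueness thus yields a complex eigenvector $a$ of $\mathsf A|_{\mathcal A}$ whose eigenvalue $z$ has modulus one. By (20), $H=a\cdot H_0$ satisfies
$$H(\Phi(x,w))=zH(x)+a\cdot w+c$$
for a constant $c$. If $z\ne1$, adding a constant to $H$ makes $c=0$. In either case, along a stationary solution,
$$z^{-m}H(x_m)-H(x_0)=mc+\sum_{k=1}^mz^{-k}a\cdot\xi_k .$$
The left side is tight in $m$, and the right side is Gaussian. Hence $c=0$ and the variances are bounded. This proves (2). If $d=1$, then $\mathsf A$ is a real scalar, so $z=\pm1$, and we may take $a=1$ and $H$ real.

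Conversely, suppose that $d=1$ and (2) holds in this form. Then $H(\Phi(0,w))=zH(0)+w$, so $H$ is a diffeomorphism. The sums $\sum_{k=0}^{m-1}z^k\xi_{-k}$ are bounded in $L^2$. Let $u_0$ be a weak limit point of their Cesàro means. It lies in the closed span of $\xi_{\le0}$, and its time shifts satisfy $u_k=zu_{k-1}+\xi_k$.

Let $\epsilon$ be a symmetric random sign independent of $\xi$. For each $t\ge0$,
$$x_k=H^{-1}(u_k+t\epsilon z^k)$$
is a stationary solution. These solutions have different laws, since $\operatorname{Var}H(x_0)=\operatorname{Var}u_0+t^2$. ∎

### Proof of Proposition 4

Each $P(x,\cdot)$ is equivalent to Lebesgue measure on the circle. So (M) holds and all points are reachable. The loops $(1+w_1^2,\,-2(1+w_2^2))$ span $\mathbb R^2$.

Every map $\Phi(\cdot,w)$ preserves Lebesgue measure. Hence there is a stationary solution in which each $x_n$ is uniform and independent of $\xi$. Under (S) it is the only one, by Corollary 2.

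If (S) fails, then $\Sigma=0$, so the whole sequence $\xi$ is measurable with respect to $\xi_{\le0}$. Consequently
$$x_n=-\frac1\pi\sum_{k\ge1}2^{-k}\arctan\xi_{n+k}\pmod 1$$
is also a stationary solution. Here $x_0$ is a function of $\xi$, so this solution differs from the first. Since $x_n-2x_{n-1}$ determines $\xi_n$, even the laws of the $x$-processes alone differ. ∎

## References

1. M. Hairer, *Ergodic properties of a class of non-Markovian processes*, arXiv:0708.3338.
2. M. Hairer, A. Ohashi, *Ergodic theory for SDEs with extrinsic memory*, Ann. Probab. 35 (2007), 1950–1977.
3. M. Varvenne, *Rate of convergence to equilibrium for discrete-time stochastic dynamics with memory*, Bernoulli 25 (2019); arXiv:1709.06413.
4. M. Rásonyi, *Rate estimates for total variation distance with applications*, arXiv:2412.04013.
5. B. Gerencsér, M. Rásonyi, *On stochastic stability of systems driven by red noise*, arXiv:2608.09589.
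6. S. Kuksin, A. Shirikyan, *Mixing for dynamical systems driven by stationary noises*, arXiv:2502.11699; *Markovian reduction and exponential mixing in total variation for random dynamical systems*, arXiv:2507.09707.
7. P. Gao, S. Kuksin, *Long-time behaviour of dynamical systems driven by bounded mixing noises*, arXiv:2607.05981.
8. A. Kulik, M. Scheutzow, *A coupling approach to Doob's theorem*, Rend. Lincei Mat. Appl. 26 (2015).
9. M. Hairer, J. Mattingly, M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).
10. T. Başar, P. Bernhard, *$H^\infty$-Optimal Control and Related Minimax Design Problems*, 2nd ed., Birkhäuser, 1995.
11. J. Batson, D. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
12. O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.
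13. V. Rokhlin, Ya. Sinai, *Construction and properties of invariant measurable partitions*, Dokl. Akad. Nauk SSSR 141 (1961).
14. N. Wiener, P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957).
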